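# Extriangulated categories need not embed in triangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct extriangulated categories that have no fully faithful functor to a triangulated category taking conflations to triangles. This answers the embedding problem negatively and disproves the Gorsky–Nakaoka–Palu conjecture on balanced negative extensions. One example has six indecomposable objects. There are also Hom-finite Frobenius examples over every field. In contrast, such a functor exists for every Hom-finite Krull–Schmidt extriangulated category with finitely many indecomposables over an algebraically closed field. The method also gives a t-structure with no realization functor and, for every odd prime $p$, a triangulated category in which a cone of multiplication by $p$ is not killed by $p$.

## 1. Introduction

Let $\mathcal Z$ be an extension-closed subcategory of a triangulated category such that $(\mathcal Z,\mathcal Z)$ is a $\mathcal D$-mutation pair. Liu and Zhu [LZ] proved that $\mathcal Z/\mathcal D$ is triangulated, unifying theorems of Iyama–Yoshino and Jørgensen. The extriangulated categories of Nakaoka and Palu explain this intrinsically. The triangles in $\mathcal Z$ whose first map is $\mathcal D$-monic make $\mathcal Z$ a Frobenius extriangulated category, and the stable category of any such category is triangulated [NP1, ZZ].

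The basic question about these axioms is whether an ambient triangulated category can always be recovered.

> **Embedding problem** (see the introduction of [GNP1]). Is every small extriangulated category equivalent to an extension-closed subcategory of a triangulated category?

**Previous results.** The answer is yes for exact categories. It is yes for homotopy categories of exact $\infty$-categories, by Klemenc [Kle] and [NP2], and of exact dg categories, by Chen [Ch]. Gorsky, Nakaoka and Palu conjectured that one expected consequence of an embedding, the existence of balanced negative extensions, holds for every extriangulated category [GNP1, §5.5]. They constructed such extensions for certain hereditary categories [GNP2].

We use two weaker notions. A *weak embedding* is a fully faithful additive functor to a triangulated category that sends each conflation to the first two maps of a distinguished triangle. A *negative first extension* on $\mathcal C$ [AET, Def. 2.3] is an additive bifunctor $G$ together with exact sequences of functors
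$$G(-,X)\to G(-,Y)\to G(-,Z)\to\mathcal C(-,X)\to\mathcal C(-,Y),$$
$$G(Z,-)\to G(Y,-)\to G(X,-)\to\mathcal C(Z,-)\to\mathcal C(Y,-)$$
for every conflation $X\to Y\to Z$.

Balanced negative extensions give such a $G$ in degree $-1$. So does a weak embedding $F$, by $G(X,Y)=\operatorname{Hom}(FX,FY[-1])$.

An extriangulated category is *0-Auslander* if every object $X$ has a conflation $P_1\to P_0\to X$ with $P_0,P_1$ projective, and every projective $P$ has a conflation $P\to Q\to I$ with $Q$ projective-injective and $I$ injective.

**Theorem A.** *In each of the following classes there is a Krull–Schmidt 0-Auslander extriangulated category with no negative first extension, and also a Frobenius one.*

1. *For any prime $p$: categories whose groups $\operatorname{Hom}$ and $\mathbb E$ are finite $p$-groups, with six indecomposables (eight in the Frobenius case).*
2. *For any field $k$: $k$-linear categories with six indecomposables (eight in the Frobenius case).*
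3. *For any field $k$: $k$-linear categories with finite-dimensional $\operatorname{Hom}$ and $\mathbb E$.*

*In particular, none of these categories has a weak embedding.*

So the embedding problem has a negative answer and the conjecture is false. Moreover, some Frobenius extriangulated categories come from no mutation pair in any triangulated category.

**Theorem B.** *Let $k$ be algebraically closed. Let $\mathcal C$ be a Hom-finite Krull–Schmidt $k$-linear extriangulated category with finitely many indecomposables. Then there is a fully faithful $k$-linear functor from $\mathcal C$ onto an extension-closed subcategory of an algebraic triangulated category, such that a sequence in $\mathcal C$ is a conflation if and only if its image extends to a distinguished triangle.*

No enhancement of $\mathcal C$ is assumed. By Theorem A(2) and (3), neither finiteness hypothesis can be dropped. Theorem B does not identify the bifunctor $\mathbb E$ with $\operatorname{Hom}(-,-[1])$. It cannot do so in general, because there are non-algebraic triangulated categories of finite type [DM, HL].

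The construction behind Theorem A also applies to triangulated categories.

**Theorem C.** *For each prime $p$ there are triangulated categories $\mathcal T_1,\mathcal T_2$ with finite Hom-sets and the following properties.*

1. *For some $X\in\mathcal T_1$, the cone of $p\cdot1_X$ is not annihilated by $p$.*
2. *$\mathcal T_2$ has a bounded t-structure with heart $\mathcal H\simeq\operatorname{mod}\mathbb F_p[x]/(x^2)$, but no triangle functor $D^b(\mathcal H)\to\mathcal T_2$ extends the inclusion of $\mathcal H$.*
3. *$\mathcal T_2$ has an extension-closed 0-Auslander subcategory, with no nonzero maps from injectives to projectives, that is not equivalent as an extriangulated category to $K^{[-1,0]}(\mathcal A)$ for any additive category $\mathcal A$.*

For odd $p$, (1) is impossible in a topological triangulated category [Sch], and I know of no earlier example. Realization functors exist given a filtered enhancement [Be], and I know of no earlier example where none exists. Part (3) answers negatively the problem posed in the introduction of [FGPPP].

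**Sources of ideas.** Replacing dual numbers by $\mathbb Z/p^2$ is suggested by the $\mathbb Z/4$ example of [MSS]. The use of Hochschild cohomology of function fields is suggested by [RV]. Lemma 2.1 is a counterpart of the quotient theorem of [FGPPP]. The proof of Theorem B adapts the dg Auslander algebra of [KY] and the Verdier quotient arguments of [Am, Ch].

All categories are essentially small. We use the axioms (ET1)–(ET4) and the long exact sequences of [NP1, Cor. 3.12].

## 2. Two constructions

### 2.1. Lifting extriangulated structures

A *square-zero extension* is a full additive functor $\tilde{\mathcal E}\to\mathcal E$, written $u\mapsto\bar u$, that is the identity on objects and whose kernel $J$ satisfies $J^2=0$. It reflects isomorphisms, and $J$ is a bifunctor on $\mathcal E$.

When $\mathcal E$ is extriangulated, call $J$ *right exact* if every conflation $X\to Y\to Z$ gives exact sequences
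$$J(-,X)\to J(-,Y)\to J(-,Z)\to0,\qquad J(Z,-)\to J(Y,-)\to J(X,-)\to0.$$

**Lemma 2.1.** *If $J$ is right exact, then $\tilde{\mathcal E}$ is extriangulated with the same bifunctor $\mathbb E$. A pair $(f,g)$ realizes $\delta$ if and only if $gf=0$ and $(\bar f,\bar g)$ realizes $\delta$.*

*Proof.* Let $(\bar f,\bar g)$ be a conflation with arbitrary lifts $f,g$. Then $gf\in J$, so $gf=nf$ with $n\in J$. Replacing $g$ by $g-n$ shows that every lift of $\bar f$ extends to a complex lifting the conflation.

Let $(f,g)$ and $(f',g')$ be two such complexes, and let $(\bar a,\bar b,\bar c)$ be a morphism between their images.

(i) *If lifts $a,b$ satisfy $bf=f'a$, then some lift $c$ satisfies $cg=g'b$.* For any lift $c_0$, the element $g'b-c_0g\in J$ vanishes on $f$. So it equals $ng$ with $n\in J$. Put $c=c_0+n$.

(ii) *For any lifts $a,c$, some lift $b$ makes both squares commute.* Since $J(f,-)$ is onto, we can choose a lift $b_1$ with $b_1f=f'a$. By (i), $c_1g=g'b_1$ for some lift $c_1$. Write $c-c_1=g'n$ with $n\in J$, and put $b=b_1+ng$.

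By (ii) with $a=1$ and $c=1$, the realizations of $\delta$ form one equivalence class. Additivity is clear, (ii) gives (ET2), and (i) gives (ET3).

For (ET4), take conflations $A\xrightarrow{f}B\xrightarrow{f'}D$ and $B\xrightarrow{g}C\xrightarrow{g'}F$ in $\tilde{\mathcal E}$. The axiom in $\mathcal E$ supplies conflations
$$A\xrightarrow{\bar g\bar f}C\xrightarrow{\bar h}E,\qquad D\xrightarrow{\bar d}E\xrightarrow{\bar e}F.$$
Choose a lift $h$ with $hgf=0$. By (i), choose lifts $d,e$ with $df'=hg$ and $eh=g'$. It remains to arrange $ed=0$.

Write $ed=nd$ with $n\in J(E,F)$. Then $nhg=ndf'=edf'=g'g=0$, so $nh=n'g'$ with $n'\in J(F,F)$. The lift $e_1=e-n+n'e$ satisfies $e_1h=g'$ and $e_1d=n'ed\in J^2=0$. The compatibilities between extensions are inherited from $\mathcal E$. The dual axioms follow by symmetry. ∎

The two categories have the same projectives and injectives. The Frobenius, 0-Auslander and Krull–Schmidt properties therefore pass from $\mathcal E$ to $\tilde{\mathcal E}$. So does the number of indecomposables.

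### 2.2. Twisting

Let $\tilde K$ be a ring with a central element $\varepsilon\ne0$ such that $\varepsilon^2=0$ and $K=\tilde K/(\varepsilon)$ is a field. Suppose we are given:

- an additive functor $m$ from an additive category $\mathcal A$ to finite-dimensional $K$-vector spaces, possibly graded;
- a natural additive map $\theta:\operatorname{Hom}_K(mX,mY)\to\mathcal A(X,Y)$ with $m\circ\theta=0$.

In the graded case all linear maps preserve degree.

Lift each $mX$ to a free right $\tilde K$-module $\tilde mX$. Two lifts of a linear map differ by $\varepsilon\varphi$ for a unique linear map $\varphi$. The *twist* $\mathcal A^\theta$ has the objects of $\mathcal A$ and the morphism groups
$$\mathcal A^\theta(X,Y)=\frac{\{(u,\tilde u): u\in\mathcal A(X,Y),\ \tilde u:\tilde mX\to\tilde mY\text{ lifts }m(u)\}}{\{(\theta\varphi,-\varepsilon\varphi):\varphi\in\operatorname{Hom}_K(mX,mY)\}}.$$
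Addition and composition are componentwise. The denominators form an ideal because $\theta$ is natural. Direct sum decompositions of $mX$ lift to $\tilde mX$, so $\mathcal A^\theta$ is additive. The definition gives the following fact.

**(R)** Given a morphism $[u,\tilde u]$ and any lift of $m(u)$, there is exactly one representative whose second component is that lift.

In particular, $\mathcal A^\theta(X,Y)$ and $\mathcal A(X,Y)$ have the same cardinality. The full subcategory on which $m$ vanishes is unchanged.

## 3. Proof of Theorem A

We first build a conflation $A'\to B'\to C'$ such that a ring $\Lambda$ acts on the map $A'\to B'$ but need not act compatibly on $C'$. We then attach a second conflation, so that a negative first extension would produce such an action.

Fix $\tilde K$ as in §2.2, together with:

- an artinian ring $\Lambda$ and a ring homomorphism $\Lambda\to S=\operatorname{End}_K(V)$, where $\dim_KV<\infty$;
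- a $\Lambda$-bimodule $I$ and a bimodule map $\zeta:S\to I$.

The simplest case is $\tilde K=\mathbb Z/p^2$, $\Lambda=V=I=\mathbb F_p$ and $\zeta=1$.

### 3.1. The first extension

Let $\mathcal B$ be the category of maps $X=(X^0\xrightarrow{d}X^1)$ of finitely generated projective right $\Lambda$-modules, with the degreewise split exact structure. Put
$$A_P=(0\to P),\qquad B_P=(P\xrightarrow{1}P),\qquad C_P=(P\to0).$$
The projectives are the objects $A_P\oplus B_Q$, and the injectives are the objects $B_P\oplus C_Q$. The conflations $A_{X^0}\to B_{X^0}\oplus A_{X^1}\to X$ and $A_P\to B_P\to C_P$ show that $\mathcal B$ is 0-Auslander. For $P=\Lambda$, write the latter conflation as $A\xrightarrow{f}B\xrightarrow{g}C$.

Define $J(X,Y)$ as the cokernel of
$$\operatorname{Hom}_\Lambda(X^1,Y^0\otimes I)\longrightarrow\operatorname{Hom}_\Lambda(X^0,Y^0\otimes I)\oplus\operatorname{Hom}_\Lambda(X^1,Y^1\otimes I),\qquad s\mapsto(sd,ds).$$
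All tensor products are over $\Lambda$. Both terms are exact in each variable, so $J$ is right exact.

Put $mX=\ker(X^0\otimes V\to X^1\otimes V)$. Given $\varphi:mX\to mY$, extend it to a linear map $\hat\varphi:X^0\otimes V\to mY\subseteq Y^0\otimes V$. Regard $\hat\varphi$ as an element of $\operatorname{Hom}_\Lambda(X^0,Y^0\otimes S)$, and set
$$\theta\varphi=[(\zeta_*\hat\varphi,0)]\in J(X,Y).$$
Two extensions differ by a map $sd$ with $ds=0$. Hence $\theta$ is well defined, additive and natural.

Let $\mathcal B\ltimes J$ be the split square-zero extension, and let $m$ vanish on $J$. Put $\mathcal B'=(\mathcal B\ltimes J)^\theta$. By (R), this is again a square-zero extension of $\mathcal B$ by $J$. It is therefore extriangulated, by Lemma 2.1.

We mark objects of $\mathcal B'$ with primes. Since $m$ vanishes on $A_P$ and $B_P$, we obtain additive functors $P\mapsto A'_P$ and $P\mapsto B'_P$, and a natural map $f'_P:A'_P\to B'_P$. The maps $f,g$, with all other components zero, give a conflation $A'\xrightarrow{f'}B'\xrightarrow{g'}C'$.

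Among the objects $A,B,C$, we have $\mathcal B(X,Y)=\Lambda$ when $X=Y$ or when $(X,Y)$ is $(A,B)$ or $(B,C)$. The other groups vanish. The groups $J(X,Y)$ are:

| | $Y=A$ | $Y=B$ | $Y=C$ |
|---|---|---|---|
| $X=A$ | $I$ | $0$ | $0$ |
| $X=B$ | $I$ | $(I\oplus I)/\text{diagonal}$ | $0$ |
| $X=C$ | $0$ | $I$ | $I$ |

Composition with $f$ or $g$ gives bijections
$$J(B,A)\to J(A,A),\qquad J(C,B)\to J(B,B),\qquad J(C,B)\to J(C,C).\tag{1}$$

The ring $R=\operatorname{End}(C')$ is a square-zero extension
$$0\to I\to R\to\Lambda\to0.\tag{2}$$
By construction, (2) is obtained from $0\to S\to\operatorname{End}_{\tilde K}(\tilde V)\to S\to0$ by pulling back along $\Lambda\to S$ and pushing out along $\zeta$.

### 3.2. The second extension

For $X\in\mathcal B$ and $Y\in\mathcal B'$, let $N(X,Y)$ be the cokernel of
$$\mathcal B'(B'_{X^1},Y)\longrightarrow\mathcal B'(B'_{X^0},Y)\oplus\mathcal B'(A'_{X^1},Y),\qquad\psi\mapsto(\psi B'_d,\,-\psi f'_{X^1}).$$
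Each term is exact in $X$. Each term is right exact in $Y$, because $A'_P$ and $B'_P$ are projective. So $N$ is right exact in both variables.

Let $\mathcal C$ have objects $X\oplus Y$, with $X\in\mathcal B$ and $Y\in\mathcal B'$, and morphisms
$$\mathcal C(X\oplus Y,\ X_1\oplus Y_1)=\begin{pmatrix}\mathcal B(X,X_1)&0\\N(X,Y_1)&\mathcal B'(Y,Y_1)\end{pmatrix}.$$
This is a square-zero extension of $\mathcal B\times\mathcal B'$ by $N$. By Lemma 2.1 it is a Krull–Schmidt 0-Auslander extriangulated category.

For $Y\in\mathcal B'$, the definition of $N$ gives
$$\mathcal C(C,Y)=\mathcal B'(B',Y),\qquad\mathcal C(B,Y)=\mathcal B'(A',Y),\qquad\mathcal C(A,Y)=\frac{\mathcal B'(A',Y)}{\mathcal B'(B',Y)f'}.$$
Under these identifications, composition with $g$ is composition with $f'$, and composition with $f$ is the quotient map. Let $c:C\to C'$ correspond to $g'$.

**Lemma 3.1.** *The following hold in $\mathcal C$.*

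(a) *For $Y\in\mathcal B'$, the maps $C\to Y$ vanishing on $g$ are exactly the maps $\varphi c$ with $\varphi:C'\to Y$.*

(b) *$\mathcal C(C',A')=0$. The map $\varphi\mapsto\varphi c$ is injective on $\mathcal C(C',B')$, and on $R$ its kernel is $I=g'\mathcal C(C',B')$.*

(c) *If $u:B\to A'$ satisfies $f'u=0$, then $uf=0$.*

(d) *$\mathcal C(A,B')=0$, and $\mathcal C(A,A')$ is free of rank one as a right module over $\operatorname{End}(A)=\Lambda$.*

*Proof.* Part (a) says that $g'$ is a weak cokernel of $f'$. Part (b) follows from the table and (1), since $\mathcal B'(C',B')=J(C,B)$ and the map $R\to\mathcal B'(B',C')=\Lambda$ is the projection in (2).

Composition with $f'$ is the projection $\mathcal B'(A',A')=\Lambda\oplus I\to\mathcal B'(A',B')=\Lambda$. By (1), its kernel is $\mathcal B'(B',A')f'$. Also $\mathcal B'(B',B')f'=\mathcal B'(A',B')$. These facts give (c) and (d). ∎

### 3.3. The obstruction

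**Proposition 3.2.** *If $\mathcal C$ has a negative first extension $G$, then $R\to\Lambda$ has a section that is a ring homomorphism.*

*Proof.* We write the action of morphisms on $G$ as composition. Let
$$\alpha:G(A,-)\to\mathcal C(C,-),\qquad\beta:G(-,C')\to\mathcal C(-,A')$$
be the connecting maps for $(f,g)$ and $(f',g')$ respectively. Since $cg=0$, there is $t\in G(A,C')$ with $\alpha(t)=c$.

The group $M=G(A,C')$ is an $R$–$\Lambda$-bimodule. Its subgroup $M_0=g'G(B,B')f$ is a sub-bimodule, because endomorphisms of $C'$ lift to $B'$ and endomorphisms of $A$ extend to $B$. We show that $M/M_0$ is a free left $R$-module with basis $t$.

*Step 1.* Let $s\in G(A,B')$. By (a), $\alpha(s)=\psi c$ for some $\psi:C'\to B'$. Then $s-\psi t\in\ker\alpha=G(B,B')f$. Composing with $g'$ and using (b), we get
$$g'G(A,B')=It+M_0.\tag{3}$$

*Step 2.* Let $s\in M$. By (a), $\alpha(s)=\varphi c$ with $\varphi\in R$. So $s-\varphi t=s_1f$ with $s_1\in G(B,C')$. Since $f'\beta(s_1)=0$, part (c) gives $\beta(s_1f)=\beta(s_1)f=0$. Thus $s_1f\in g'G(A,B')$. By (3), $M=Rt+M_0$.

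*Step 3.* Suppose $\varphi t=g'sf$ with $\varphi\in R$ and $s\in G(B,B')$. Applying $\alpha$ gives $\varphi c=0$, so $\varphi=g'\psi$ by (b). Then $g'(\psi t-sf)=0$, and hence $\psi t-sf=f's_2$ with $s_2\in G(A,A')$. Applying $\alpha$ again gives $\psi c=f'\alpha(s_2)$. But $\alpha(s_2)\in\mathcal C(C',A')c=0$. By (b), $\psi=0$, and so $\varphi=0$.

Thus $M/M_0$ is free on $t$. The rule $t\lambda\equiv j(\lambda)t\pmod{M_0}$ defines a ring homomorphism $j:\Lambda\to R$. Let $\bar j:\Lambda\to\Lambda$ be its reduction modulo $I$.

By (3), the right $\Lambda$-module $M/g'G(A,B')$ is $\Lambda$, with the action given by $\bar j$. By (d), $\beta$ identifies this module with a free module of rank one. So for some $u\in\Lambda$ the map $\lambda\mapsto u\,\bar j(\lambda)$ is bijective. Then $u$ has a right inverse, and it is a unit because $\Lambda$ is artinian. Hence $\bar j$ is an automorphism, and $j\bar j^{-1}$ is the required section. ∎

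### 3.4. Choosing the data

If $\Lambda=V=I=K$ and $\zeta=1$, then $R\cong\tilde K$. In that case $\mathcal B$ has three indecomposables, so $\mathcal C$ has six.

**Case (1).** Take $\tilde K=\mathbb Z/p^2$. There is no ring homomorphism $\mathbb F_p\to\mathbb Z/p^2$.

**Case (2).** Take $K=k(x,y)$ and $\tilde K=K\oplus K\varepsilon$, with product
$$(a+a'\varepsilon)(b+b'\varepsilon)=ab+(ab'+a'b+\partial_xa\,\partial_yb)\,\varepsilon.$$
The Leibniz rule shows that this is an associative $k$-algebra. Any lifts of $x$ and $y$ have commutator $\varepsilon$, so $\tilde K\to K$ has no ring section.

**Case (3).** Keep this $\tilde K$, and let $V=K^3$. Let $L$ be the $k$-span of $1,x,y$, and let $L^2$ be the span of their pairwise products. Put
$$\Lambda=\begin{pmatrix}k&L&L^2\\0&k&L\\0&0&k\end{pmatrix}\subset S=M_3(K).$$

First, this inclusion does not lift to a ring homomorphism $j:\Lambda\to M_3(\tilde K)$. Suppose it did. After conjugating by the unit $\sum_ie_{ii}j(e_{ii})$, we may assume $j(e_{ii})=e_{ii}$. For $u\in\{1,x,y\}$, write $j(ue_{12})=a_ue_{12}$ and $j(ue_{23})=b_ue_{23}$. Then $a_ub_v=a_vb_u$. Hence the elements $z_u=a_1^{-1}a_u=b_ub_1^{-1}$ satisfy $z_xz_y=z_yz_x$. They lift $x$ and $y$, a contradiction.

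So a Hochschild cocycle $\gamma\in\operatorname{Hom}_k(\Lambda\otimes_k\Lambda,S)$ of the pulled-back extension is not a coboundary. Choose a $k$-linear form $\ell$ on this space that kills all coboundaries and has $\ell(\gamma)=1$. We can write
$$\ell(\eta)=\sum_{a,b}\ell_{ab}\big(\eta(a\otimes b)\big),$$
where $a,b$ run through a basis of $\Lambda$ and the $\ell_{ab}$ are linear forms on $S$. The sub-bimodule
$$W=\{s\in S:\ \ell_{ab}(\Lambda s\Lambda)=0\text{ for all }a,b\}$$
has finite codimension over $k$.

Let $\zeta:S\to I=S/W$ be the projection. If $\zeta\gamma$ were a coboundary, then $\gamma$ would be a coboundary plus a cochain with values in $W$. This would give $\ell(\gamma)=0$. So (2) has no $k$-algebra section.

It has no ring section either. The monomial multiples of matrix units form a basis of $\Lambda$ in which every product is a basis element or zero. A ring section, restricted to this basis and extended $k$-linearly, would be a $k$-algebra section.

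Since $\Lambda$ and $I$ are finite-dimensional, so are all the spaces $\operatorname{Hom}$ and $\mathbb E$ in $\mathcal C$. Proposition 3.2 now proves the 0-Auslander part of Theorem A in all three cases.

### 3.5. Frobenius examples

Let $\mathcal P$ be the Frobenius exact category of 2-periodic complexes of finitely generated projective $\Lambda$-modules, with degreewise split conflations. Forgetting the differential $X^1\to X^0$ gives an exact functor $U:\mathcal P\to\mathcal B$. Setting that differential equal to zero gives a fully faithful exact section of $U$.

Form the fibre products
$$\mathcal P'=\mathcal P\times_{\mathcal B}\mathcal B',\qquad\mathcal C^+=(\mathcal P\times\mathcal P')\times_{\mathcal B\times\mathcal B'}\mathcal C.$$
The category $\mathcal P'$ is a square-zero extension of $\mathcal P$ by the right exact bifunctor $J(U-,U-)$. By Lemma 2.1 it is Frobenius extriangulated, and the projection $\mathcal P'\to\mathcal B'$ preserves conflations. So the pullback of $N$ is right exact, and $\mathcal C^+$ is also Frobenius extriangulated.

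The section of $U$ induces a fully faithful functor $\mathcal C\to\mathcal C^+$ that preserves conflations. A negative first extension on $\mathcal C^+$ would restrict to one on $\mathcal C$, so none exists. The finiteness properties are preserved. When $\Lambda$ is a field, $\mathcal P$ has four indecomposables, so $\mathcal C^+$ has eight. This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $\mathcal C$ be as in Theorem B. For an indecomposable $z$, put $S_z=\mathcal C(-,z)/\mathrm{rad}$ and $S^z=\mathcal C(z,-)/\mathrm{rad}$. For a morphism $g$, put $M_g=\operatorname{coker}\mathcal C(-,g)$. A *defect* is a module $M_g$ with $g$ a deflation. We use two known facts.

- Defects form a Serre subcategory of the category of finite-dimensional $\mathcal C$-modules [Og, En].
- In an idempotent complete extriangulated category, if $gh$ is a deflation then so is $g$ [Kla].

Defects vanish on projectives. If $z$ is a nonprojective indecomposable, some nonzero quotient of $\mathcal C(-,z)$ is a defect, so $S_z$ is a defect. Hence the category $\mathcal F$ of defects consists of all finite-dimensional modules that vanish on projectives.

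### 4.1. Almost split conflations determine all conflations

**Lemma 4.1.** (a) *A morphism $g$ is a deflation if and only if $M_g\in\mathcal F$.*

(b) *Each nonprojective indecomposable $z$ has a conflation $\tau z\xrightarrow{f_z}E_z\xrightarrow{g_z}z$ with $f_z$ minimal left almost split and $g_z$ minimal right almost split. The map $\tau$ is a bijection from nonprojective to noninjective indecomposables.*

*Proof.* (a) Let $g:Y\to Z$ with $M_g\in\mathcal F$. Then $M_g$ embeds in some $\mathbb E(-,X)$. The composite $\mathcal C(-,Z)\to M_g\to\mathbb E(-,X)$ is given by an extension. The deflation realizing it factors through $g$, so $g$ is a deflation.

(b) This is the usual Auslander–Reiten argument. Embed $S_z$ in $\mathbb E(-,\tau z)$ for some indecomposable $\tau z$. Realize the image $\xi$ of a generator by $(f_z,g_z)$. Then $g_z$ is right almost split.

If $a_*\xi\ne0$, the deflation realizing $a_*\xi$ factors through $g_z$. By (ET3)$^{\rm op}$, there is $a'$ with $(a'a)_*\xi=\xi$. Then $a'a$ is not nilpotent, so $a$ is a section. Thus $f_z$ is left almost split.

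If $g_zb=g_z$, then $b$ induces an endomorphism of $\tau z$ fixing $\xi$. That endomorphism is invertible, and hence so is $b$ [NP1, Cor. 3.6]. So $g_z$ is minimal, and dually so is $f_z$. The dual construction and the uniqueness of minimal almost split maps show that $\tau$ is bijective. ∎

**Lemma 4.2.** *Suppose a second $k$-linear extriangulated structure on $\mathcal C$ has every $(f_z,g_z)$ as a conflation, and keeps all the original projectives projective. Then the two structures have the same conflations.*

*Proof.* They have the same projectives. By Lemma 4.1 they have the same deflations and the same injectives.

Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be a conflation for either structure. Since $f$ is a weak kernel of $g$, it has the form $(f_0,0):X_0\oplus X_1\to Y$, where $f_0$ is the right minimal weak kernel. So it suffices to compute the multiplicity of each indecomposable $x$ in $X$ from $g$, in the same way for both structures. This multiplicity is
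$$\operatorname{rank}S^x(f_0)+\dim\ker S^x(f).$$

If $x$ is injective, every retraction $X\to x$ extends along $f$. Hence $\ker S^x(f)=0$.

If $x=\tau z$, the long exact sequence of $(f_z,g_z)$ gives an isomorphism, natural in $X$,
$$S^x(X)\cong\ker\big(\mathbb E(z,X)\to\mathbb E(E_z,X)\big)=\operatorname{Hom}(S_z,\mathbb E(-,X)).$$
Since $\ker\mathbb E(-,f)\cong M_g$, we get $\ker S^x(f)\cong\operatorname{Hom}(S_z,M_g)$. ∎

### 4.2. A dg model

Let $Q$ be the Gabriel quiver of $\mathcal C$. Write $\mathcal C=\mathcal A^0/\mathfrak a$, where $\mathcal A^0$ is the additive closure of the completed path category of $Q$. If $\mathfrak m$ is the arrow ideal, then $\mathfrak m^n\subseteq\mathfrak a\subseteq\mathfrak m^2$ for some $n$.

Choose lifts $\hat f_z,\hat g_z$ to $\mathcal A^0$. The components of a minimal almost split map give a basis of the irreducible maps. So composition gives isomorphisms
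$$\hat g_z:\mathcal A^0(-,E_z)\xrightarrow{\sim}\mathfrak m(-,z),\qquad\hat f_z:\mathcal A^0(E_z,-)\xrightarrow{\sim}\mathfrak m(\tau z,-).\tag{4}$$

Consider the following finite set of relations.

- The relation $r_z=\hat g_z\hat f_z$, for each nonprojective vertex $z$.
- Lifts of a basis of $\big(\mathfrak a/(\mathfrak{ma}+\mathfrak{am})\big)(x,y)$, for each injective vertex $x$ and each projective vertex $y$.

These relations generate the ideal $\mathfrak a$ modulo $\mathfrak{ma}+\mathfrak{am}$. Indeed, let $r\in\mathfrak a$ end at a nonprojective vertex $z$. By (4), $r=\hat g_zr_1$. Since $f_z$ is a weak kernel of $g_z$, we have $r_1\in\hat f_zr_2+\mathfrak a$ for some $r_2$. Hence $r\in r_zr_2+\mathfrak{ma}$. Relations starting at a noninjective vertex are treated dually.

For each chosen relation, adjoin to $Q$ an arrow of degree $-1$ whose differential is that relation. Call $\rho_z$ the arrow belonging to $r_z$. Let $\mathcal A$ be the resulting dg path category, completed in each degree. Iterating the generation statement expresses every element of $\mathfrak a$ as the differential of a convergent series. Thus $H^0\mathcal A=\mathcal C$.

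Let $\mathcal D=\operatorname{per}\mathcal A$, and identify $\mathcal C$ with the representable modules. Since $\mathcal A$ lies in degrees $\le0$, the subcategory $\mathcal C$ is silting in $\mathcal D$. The $\mathcal C$-modules form the heart of the standard t-structure on $D(\mathcal A)$.

The only new arrow ending at a nonprojective vertex $z$ is $\rho_z$. By (4), the kernel of $\mathcal A(-,z)\to S_z$ is therefore
$$\hat g_z\,\mathcal A(-,E_z)\oplus\rho_z\,\mathcal A(-,\tau z)\cong\operatorname{Cone}(\hat f_z).\tag{5}$$
So $S_z$ is perfect. It is the totalization of $\tau z\to E_z\to z$ with the homotopy $\rho_z$.

The $\mathcal A$-dual of this totalization is the totalization of $\mathcal A(z,-)\to\mathcal A(E_z,-)\to\mathcal A(\tau z,-)$. The only new arrow starting at $\tau z$ is $\rho_z$, so the same argument gives
$$\operatorname{RHom}(S_z,\mathcal A)\simeq S^{\tau z}[-2].$$
By induction on length, every $M\in\mathcal F$ is perfect, and
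$$\mathcal D(M,X[i])=0\qquad(X\in\mathcal C,\ i\ne2).\tag{6}$$

The contravariant functor $M\mapsto M^\vee=\mathcal D(M,-[2])|_{\mathcal C}$ on $\mathcal F$ is exact and sends $S_z$ to $S^{\tau z}$. It is fully faithful, being a restriction of the duality on perfect modules.

### 4.3. The Verdier quotient

Let $\mathcal S\subseteq\mathcal D$ be the thick subcategory of objects with bounded cohomology lying in $\mathcal F$. Put $\mathcal T=\mathcal D/\mathcal S$. This is an algebraic triangulated category.

A morphism in $\mathcal T$ out of $Z\in\mathcal C$ is a fraction whose denominator $s$ lies in a triangle
$$Z'\xrightarrow{s}Z\xrightarrow{q}N\to Z'[1],\qquad N\in\mathcal S.$$
The map $q$ factors through the truncation $N^{\le0}$. So it suffices to use objects $N$ with cohomology in degrees $\le0$. For these, (6) gives $\mathcal D(N,X)=0=\mathcal D(N,X[1])$ for all $X\in\mathcal C$. Thus $\mathcal D(Z,X)\cong\mathcal D(Z',X)$, and **$\mathcal C\to\mathcal T$ is fully faithful**.

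For any such triangle, $\mathcal D(Z',X[1])\cong\mathcal D(N,X[2])$. So each $\delta\in\mathcal T(Z,X[1])$ is represented by a pair $[q,\eta]$ with $\eta:N\to X[2]$. By (TR3), $[q,\eta h]=[hq,\eta]$ for morphisms $h$ in $\mathcal S$.

We use this rule three times. First replace $N$ by $H^0N$, through which $\eta$ factors by (6). Next replace it by the image of $q$. Finally pass to a quotient of least length through which $\eta$ factors. We may thus assume that $N=M\in\mathcal F$, that $H^0q$ is onto, and that $\eta$ factors through no proper quotient of $M$.

Then $\eta^*:\mathcal C(X,-)\to M^\vee$ is onto. Otherwise some nonzero map $M^\vee\to S_z^\vee$ would kill $\eta$. It would come from a monomorphism $S_z\to M$, and $\eta$ would factor through $M/S_z$.

Complete the map $Z'\to X[1]$ corresponding to $\eta$ to a triangle $X\to Y\to Z'\to X[1]$. Since $H^0q$ is onto, $Y$ has no positive cohomology. By (6) and the surjectivity of $\eta^*$, we have $\mathcal D(Y,W[i])=0$ for all $W\in\mathcal C$ and $i>0$.

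An object with no positive extensions to or from a silting subcategory belongs to it [AI, §2]. So $Y\in\mathcal C$, and **$\mathcal C$ is extension-closed in $\mathcal T$**.

This gives a second extriangulated structure on $\mathcal C$. By (5), each $(f_z,g_z)$ is a conflation for it. If $Z$ is projective in the original structure, every map $Z\to N$ with $N\in\mathcal S$ is zero, so $\mathcal T(Z,X[1])=0$. Lemma 4.2 now completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We use §2.2 with $\tilde K=\mathbb Z/p^2$ and $\varepsilon=p$.

**Theorem 5.1.** *Let $\mathcal T$ be an $\mathbb F_p$-linear triangulated category whose shift $\Sigma$ is an automorphism. Let $(m,\theta)$ be twisting data with values in $\mathbb Z$-graded spaces, or finite tuples of them. Assume that $m^n\Sigma=m^{n+1}$ and that $\theta$ commutes with $\Sigma$. Then $\mathcal T^\theta$ is triangulated.*

Choose the lifts so that $\tilde m^n\Sigma=\tilde m^{n+1}$. Then $\Sigma$ acts on $\mathcal T^\theta$.

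Call a map of based free modules *monomial* if it is induced by a partial bijection between the bases, the remaining basis vectors going to zero. Call a diagram *standard* if some choice of bases makes all its maps monomial. A standard diagram over $\mathbb F_p$ lifts to $\mathbb Z/p^2$ with the same matrices. This lift preserves equalities between composites and the vanishing of composites.

Finite chains of linear maps over $\mathbb F_p$, including bounded complexes, are sums of interval representations. They are therefore standard. The Hom-module between two intervals is free of rank $0$ or $1$, independently of the coefficient ring. This gives:

**(L)** For two standard chains over $\mathbb Z/p^2$, every morphism between their reductions lifts. In particular, two standard lifts of one chain are isomorphic by a map that reduces to the identity.

Applying $m$ to a triangle gives a bounded complex
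$$\cdots\to m^nX\to m^nY\to m^nZ\to m^{n+1}X\to\cdots.$$
A *good triangle* is a distinguished triangle of $\mathcal T$ together with a standard complex lifting this one. We declare a triangle in $\mathcal T^\theta$ distinguished if it is isomorphic to the image of a good triangle.

*Proof of Theorem 5.1.*

**(TR1) and (TR2).** Identity triangles are good, and rotations of good triangles are good. By (R), any morphism has a representative $(u,\tilde u)$ with $\tilde u$ standard. Complete $u$ to a triangle in $\mathcal T$ and take a standard lift of its complex. By (L), we may conjugate this lift so that its first map is $\tilde u$.

**(TR3).** Take good triangles with maps $(f,g,h)$ and $(f',g',h')$, and a commutative square in $\mathcal T^\theta$ on their first maps. By (L) and (R), represent the vertical maps by $(a,\tilde a)$ and $(b,\tilde b)$ with $\tilde b\tilde f=\tilde f'\tilde a$. Uniqueness in (R) then gives $bf=f'a$ in $\mathcal T$.

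Choose a fill-in $c$ in $\mathcal T$, and use (L) to lift $m(a,b,c)$ to a chain map $(\tilde a_1,\tilde b_1,\tilde c_1)$. This gives a morphism of triangles in $\mathcal T^\theta$. Subtracting it, we are left to fill in a square with vertical maps
$$[0,p\varphi]=[\theta\varphi,0],\qquad[0,p\psi]=[\theta\psi,0],\qquad\text{where }\ \psi\,m(f)=m(f')\,\varphi.$$

By naturality, $(\theta\varphi,\theta\psi)$ is a commutative square in $\mathcal T$. Choose a fill-in $c_2$. Since $m\theta=0$, the map $m(c_2)$ comes from a map $\operatorname{coker}m(g)\to\ker m(h')$. The modules $\operatorname{coker}\tilde g$ and $\ker\tilde h'$ are free and reduce to these spaces. So $m(c_2)$ has a lift $\tilde c_2$ with $\tilde c_2\tilde g=0$ and $\tilde h'\tilde c_2=0$. Then $[c_2,\tilde c_2]$ is the required fill-in.

**(TR4).** Given the other axioms, it suffices to construct one octahedron on each composable pair $X\to Y\to Z$. By (R), choose representatives $(u,\tilde u)$ and $(v,\tilde v)$ such that $(\tilde u,\tilde v)$ is a standard chain. Take an octahedron on $(u,v)$ in $\mathcal T$. Let $Z',Y',X'$ be the cones of $u,vu,v$.

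The octahedron and its shifts form a chain of commutative squares
$$\cdots\to Y\to\{Z,Z'\}\to Y'\to\{X',\Sigma X\}\to\Sigma Y\to\{\Sigma Z,\Sigma Z'\}\to\cdots.$$
Every map in its four triangles is a composite of these arrows. The composites
$$X\to Y\to Z',\qquad Z\to Y'\to\Sigma X,\qquad Z'\to Y'\to X',\qquad X'\to\Sigma Y\to\Sigma Z$$
vanish, as do their shifts. Applying $m^0$ gives a representation of this quiver with relations, of finite total dimension. We claim that every such representation is standard.

Consider the representation with $\mathbb F_p$ at the four corners of one square, identity maps along its sides, and zero elsewhere. By the relations, it is both the projective at the source of the square and the injective at its sink. If the diagonal of that square acts nontrivially on a representation, this one embeds and splits off. So we may assume that all diagonals act as zero.

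At a vertex shared by two squares, the two incoming images and the two outgoing kernels form two flags $\operatorname{im}_1\subseteq\ker_1$ and $\operatorname{im}_2\subseteq\ker_2$. Choose a basis compatible with both flags.

Every other vertex has one incoming map $\alpha$ and one outgoing map $\beta$, with $\beta\alpha=0$. There, take the nonzero images under $\alpha$ of the chosen basis vectors. Extend them to a basis of $\ker\beta$. Then add preimages of the chosen basis vectors that span $\operatorname{im}\beta$. All maps are now monomial, which proves the claim.

Lift the diagram using these monomial matrices. All the commutativity relations persist, and all four triangles become good. By (L), we may conjugate the lift so that it extends $(\tilde u,\tilde v)$. This is the required octahedron. ∎

### The examples

Let $\Lambda=\mathbb F_p[x]/(x^2)$ and $\mathcal T=D^b(\operatorname{mod}\Lambda)$. Put $X_1=\Lambda$ and $X_2=\operatorname{Cone}(x:\Lambda\to\Lambda)$. Both have endomorphism ring $\mathbb F_p[w_i]/(w_i^2)$. Here $w_1=x$, and $w_2$ is multiplication by $x$ on just one of the two terms of $X_2$.

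Since $\Lambda$ is symmetric and $X_i$ is perfect, Serre duality [Ha, Ch. I.4] gives a linear form $\operatorname{tr}$ on $\operatorname{End}(X_i)$ such that $(b,a)\mapsto\operatorname{tr}(ba)$ is a perfect pairing on $\mathcal T(Y,X_i)\times\mathcal T(X_i,Y)$. It follows that $w_ib=0$ for radical $b$, and $aw_i=0$ for radical $a$.

Set $m_i^nY=\mathcal T(X_i,\Sigma^nY)/\mathrm{rad}$. Its dual space is $\mathcal T(\Sigma^nY,X_i)/\mathrm{rad}$. For $a:X_i\to\Sigma^nZ$ and $b:\Sigma^nY\to X_i$, define
$$\theta_i(\bar a\otimes\bar b)=\Sigma^{-n}(a\,w_i\,b)\in\mathcal T(Y,Z).$$
This is well defined and natural, commutes with $\Sigma$, and has radical values. So Theorem 5.1 applies.

Let $\mathcal T_1$ be the twist using both $i=1$ and $i=2$. Let $\mathcal T_2$ be the twist using only $i=2$. For each index that is used,
$$p\cdot1_{X_i}=[0,p]=[w_i,0]\ne0.$$
The three maps of the triangle $\Lambda\xrightarrow{x}\Lambda\to X_2\to\Sigma\Lambda$ are radical. So this triangle is good with zero lifts.

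**(1)** In $\mathcal T_1$, this triangle exhibits $X_2$ as the cone of $p\cdot1_\Lambda$, and $p\cdot1_{X_2}\neq0$.

**(2)** Twisting does not change isomorphism classes of objects, because the image of $\theta$ is a square-zero ideal. It does not change which Hom-groups vanish, or which triples of objects occur in triangles. So the standard t-structure defines a bounded t-structure on $\mathcal T_2$. The functor $m_2$ vanishes on modules, so the heart is still $\operatorname{mod}\Lambda$.

A triangle functor $D^b(\operatorname{mod}\Lambda)\to\mathcal T_2$ extending the inclusion would send the cone of $x$ to an object isomorphic to $X_2$. The former is killed by $p$ and the latter is not. So no such functor exists.

**(3)** For the same reasons, the complexes of projectives in degrees $-1$ and $0$ form an extension-closed 0-Auslander subcategory of $\mathcal T_2$. Its projectives are $\operatorname{add}\Lambda$, its injectives are $\operatorname{add}\Sigma\Lambda$, and $\mathcal T_2(\Sigma\Lambda,\Lambda)=0$.

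Its projectives are killed by $p$. If it were equivalent to $K^{[-1,0]}(\mathcal A)$, then $p$ would kill $\mathcal A$, and hence every object. This fails for $X_2$. ∎
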